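\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\an}{\langle n\rangle}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[$L^\infty$ stability of Prandtl expansions]{A short proof of the $L^\infty$ stability of Prandtl expansions in Gevrey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Wu and Zhang on the $L^\infty\cap L^2$ stability of a monotone and concave shear flow $\big(U(y/\sqrt\nu),0\big)$ under Gevrey perturbations, with a weaker smallness condition on the data. The resolvent bound is obtained from the adjoint Orr-Sommerfeld equation, directly under the nonslip condition, by one weighted energy inequality and one exponential test function. No Airy function, Rayleigh equation, auxiliary slip problem or boundary layer corrector is needed for it.
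\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small viscosity behavior of the Navier-Stokes system on $\Omega=\mathbb T\times\R_+$, with $\mathbb T=\R/2\pi\Z$:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tu^\nu+u^\nu\cdot\na u^\nu+\na p^\nu-\nu\Delta u^\nu=f^\nu,\qquad \na\cdot u^\nu=0,\\
&u^\nu|_{y=0}=0,\qquad u^\nu(0)=u_0.
\end{aligned}\right.
\end{equation}
Because of the nonslip condition, $u^\nu$ is expected to be an Euler flow plus a Prandtl layer of width $\sqrt\nu$. Sammartino and Caflisch \cite{SC} justified this expansion for analytic data, and Maekawa \cite{Mae} for initial vorticity supported away from the wall.

For expansions of shear type, the answer depends on the profile. Grenier \cite{Gre} proved instability when the profile is unstable for the Euler equations; see \cite{GN} for instability in $L^\infty$. Even for concave profiles, Grenier, Guo and Nguyen \cite{GGN} found modes of tangential frequency $n$ that grow like $e^{c|n|^{2/3}t}$. Thus Gevrey class $\frac32$ is the natural limit for stability. G\'erard-Varet, Maekawa and Masmoudi \cite{GMM} reached it for steady, strongly concave profiles by a Rayleigh-Airy iteration, with an $L^\infty$ bound that degenerates as $t\to0$.

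Chen, Wu and Zhang \cite{CWZ} removed this degeneracy. They solve the Orr-Sommerfeld equation under a slip condition and restore the nonslip condition with a corrector built from the Airy function. They then derive $L^2$, $H^1$ and $L^\infty$ semigroup bounds in several frequency ranges. The later work \cite{GMM1} covers $x$-dependent concave layers, for data of size $\nu^{9/4}$. It also passes through a slip problem and a correction of the boundary condition.

Our goal is to prove the theorem of \cite{CWZ} without these constructions.

\smallskip

Let $U_\nu(y)=U(y/\sqrt\nu)$ and $f^\nu=\big(-U''(y/\sqrt\nu),0\big)$, so that $(U_\nu,0)$ is a steady solution of \eqref{NS}. The perturbation $u=u^\nu-(U_\nu,0)$ satisfies
\begin{equation}\label{NSP}
\left\{\begin{aligned}
&\pa_tu-\nu\Delta u+U_\nu\pa_xu+U_\nu'u_2e_1+u\cdot\na u+\na p=0,\qquad\na\cdot u=0,\\
&u|_{y=0}=0,\qquad u(0)=a.
\end{aligned}\right.
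\end{equation}
Write $f=\sum_{n\in\Z}f_n(y)e^{inx}$ and $\mathcal P_nf=f_ne^{inx}$. The Gevrey spaces $X_{d,\gamma,K}$ and $X^{(1)}_{d,\gamma,K}$ consist of the $f\in L^2_\sigma(\Omega)$ for which, respectively,
\begin{align*}
\|f\|_{X_{d,\gamma,K}}&=\sup_{n}(1+|n|^d)e^{K|n|^\gamma}\|\mathcal P_nf\|_{L^2(\Omega)},\\
\|f\|_{X^{(1)}_{d,\gamma,K}}&=\sup_{n}(1+|n|^d)e^{K|n|^\gamma}\|\mathcal P_nf\|_{L^2_xH^1_y(\Omega)}
\end{align*}
is finite. The profile is subject to the {\bf strongly concave (SC) condition} of \cite{CWZ}:
\begin{enumerate}
\item $U\in BC^2(\R_+)$ and $\sup_{Y\ge0}(1+Y)^j|\pa_Y^jU(Y)|<\infty$ for $j=0,1,2$;
\item $U(0)=0$ and $U(Y)\to1$ as $Y\to\infty$;
\item for some $M>0$, $-MU''\ge(U')^2$ and $|U'''/U''|+|U''/U'|\le M$ on $\R_+$.
\end{enumerate}

Our result is the following.

\begin{theorem}\label{main}
Suppose that $U$ satisfies (SC). Let $\gamma\in[\frac23,1]$, $d\ge0$ and $0<K'<K$, and put $\beta_*=\frac{1-\gamma}{\gamma}$. There are $C,\epsilon,T>0$ with the following property. If $0<\nu\le1$ and
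\[
\|a\|_{X^{(1)}_{d,\gamma,K}}\le\epsilon\nu^{\frac12+\beta_*},
\]
then \eqref{NSP} has a unique solution $u\in C([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$, and
\[
\sup_{0<t\le T}\Big(\|u(t)\|_{X_{d,\gamma,K'}}+\nu^{\frac14}\|u(t)\|_{L^\infty(\Omega)}+(\nu t)^{\frac12}\|\na u(t)\|_{L^2(\Omega)}\Big)\le C\|a\|_{X^{(1)}_{d,\gamma,K}}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem 1.1 of \cite{CWZ} has the same conclusion for $\gamma\in[\frac23,1)$, $d>5-3\gamma$, some $K'\in(0,K)$ and small $\nu$, with $\beta_*$ replaced by
\[
\beta=\max\Big\{\frac{7(1-\gamma)}{8\gamma}+\frac1{8\gamma}+,\ \frac3{16}+\frac{15(1-\gamma)}{16}\Big\}.
\]
Since $\frac{7(1-\gamma)}{8\gamma}+\frac1{8\gamma}=\beta_*+\frac18$, it is contained in Theorem \ref{main}. At $\gamma=\frac23$ we allow data of size $\nu$ instead of $\nu^{\frac98+}$. We do not claim that $\beta_*$ is optimal.
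\item The tangential component of $a$ need not vanish on the wall.
\item No result of \cite{CWZ,GMM,GMM1} is used. Besides elementary inequalities and basic Hilbert space theory of parabolic equations, we need only the Paley-Wiener theorem and the classical uniqueness argument for two-dimensional flows.
\end{enumerate}
\end{remark}

\section{Sketch of the proof}

As in \cite{GMM,CWZ}, we work on each Fourier mode, start from a resolvent bound, and let the Gevrey radius decrease in time. Throughout, $\|\cdot\|$ is the norm of $L^2(\R_+)$ and $\an=1+|n|$. Constants $C$ do not depend on $\nu$, $n$, the spectral parameter or the data. We use the inequalities
\begin{equation}\label{elem}
\|f\|_{L^\infty}^2\le2\|f\|\|f'\|\quad(f\in H^1),\qquad \|f/y\|\le2\|f'\|\quad(f\in H^1_0).
\end{equation}

\subsection{Reformulation of the problem}
On the $n$-th mode, $\na=(in,\pa_y)$, and $L^2_\sigma(\Omega)$ becomes
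\[
H_n=\big\{v\in L^2(\R_+;\mathbb C^2):\ inv_1+v_2'=0,\ v_2(0)=0\big\}.
\]
Let $\PP$ be the orthogonal projection onto $H_n$. The Stokes operator $S_n$ is the nonnegative self-adjoint operator on $H_n$ with $D(S_n^{1/2})=H_n\cap H^1_0$ and $\|S_n^{1/2}v\|=\|\na v\|$. Then \eqref{NSP} reads
\[
\pa_tu_n+\A_nu_n=-\PP(u\cdot\na u)_n,\qquad \A_n=\nu S_n+B_n,\qquad B_nv=\PP(inU_\nu v+U_\nu'v_2e_1).
\]
We have $|U_\nu'|\le C\min\{y^{-1},\nu^{-1/2}\}$ by (SC), and $\|v_2/y\|\le2|n|\|v_1\|$ by \eqref{elem}. Therefore
\begin{equation}\label{B}
\|B_nv\|\le C|n|\|v\|,\qquad|\Re\langle B_nv,v\rangle|\le L_n\|v\|^2,\qquad L_n:=C_0\min\{|n|,\nu^{-\frac12}\},
\end{equation}
where $C_0$ depends only on $U$. In particular, $\A_n$ is a bounded perturbation of $\nu S_n$.

\subsection{Resolvent estimates}
An operator and its adjoint have the same norm, so we may estimate the resolvent of $\A_n^*$. Its Orr-Sommerfeld equation splits into two second order equations: a convection-diffusion equation for the stream function $\psi$, and a Poisson equation for the source of the first one. All boundary conditions fall on $\psi$, so the first equation can be integrated by parts freely. The price is one unknown number $b$, the boundary value in the Poisson equation.

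Put $\sigma=\Re\mu$, where $\mu$ is the spectral parameter, and $N=\||U''|^{1/2}\psi\|$. Up to forcing terms, the multipliers $U''\bar\psi$ and $e^{-kY}$, for a suitable $k$, give
\[
\sigma N\le C|b|,\qquad |b|\le C|n|\sigma^{-\frac12}N.
\]
These two bounds close when $\sigma\gg|n|^{2/3}$. The details are in Section 3.

The splitting of the adjoint is known: Bian and Grenier \cite{BG} use it to construct adjoint modes, and \cite{QR} also studies the adjoint equation. The cancellation behind the first bound goes back to Rayleigh's criterion \cite{Ray}. It is dual to the one obtained in \cite{CWZ,GMM1,GMV} by dividing the vorticity by $U''$. That a constant coefficient sublayer can replace the Airy layer at Gevrey regularity is seen in the correctors of \cite{GMV,GMM1}. The contribution here is to combine these ideas on the adjoint side, where nothing has to be constructed.

\subsection{Space-time estimates}
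We do not derive semigroup bounds by contour integration. Plancherel's theorem in time, used for Couette flow in \cite{CLWZ}, turns the resolvent bound into an $L^2_tL^2_y$ bound without loss. The energy inequality then controls $L^\infty_tL^2_y$ and $L^2_tH^1_y$. This is Section 4.

\subsection{Nonlinear stability}
In Section 5 we solve \eqref{NSP} by contraction in a Gevrey energy norm. The $L^\infty$ and gradient bounds play no role in the contraction. They follow afterwards by comparison with the Stokes flow, since $K'<K$ leaves room for any power of $n$.

\section{Resolvent estimates}

In this section constants depend only on $U$. Set $W=-U''$. We use (SC) in the form
\begin{equation}\label{W}
0\le W\le\frac{C}{(1+Y)^2},\qquad|W'|\le MW,\qquad(U')^2\le MW,\qquad|U|\le CY.
\end{equation}

\subsection{Key resolvent estimate}

\begin{theorem}\label{res}
There is $\sigma_0\ge1$, depending only on $U$, such that for $\nu>0$, $n\ne0$ and $\sigma:=\Re\mu\ge\sigma_0|n|^{2/3}$, the operator $\mu+\A_n$ is invertible and
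\begin{equation}\label{resbound}
\|(\mu+\A_n)^{-1}\|_{H_n\to H_n}\le\frac C\sigma\Big(1+\frac{|n|}\sigma\Big).
\end{equation}
\end{theorem}

For the frequencies and spectral parameters that matter most, a bound of this size is in \cite[Theorem 3.1]{CWZ}; see also \cite{GMM}. We deduce \eqref{resbound} from the next proposition, in which $\Delta_\alpha=\pa_Y^2-\alpha^2$.

\begin{proposition}\label{adj}
There is $\sigma_0\ge1$ with the following property. Let $n\ge1$, $\alpha>0$ and $\sigma=\Re\mu\ge\sigma_0n^{2/3}$. If $\psi\in H^2_0(\R_+)$ and $\theta\in H^1_0(\R_+)$ satisfy
\begin{equation}\label{OS}
\Delta_\alpha\big[(\mu-\Delta_\alpha-inU)\psi-\theta\big]=inW\psi
\end{equation}
in the sense of distributions, then $\sigma\|W^{1/2}\psi\|\le C\|\theta'\|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{res}]
By complex conjugation we may take $n>0$. The adjoint $\A_n^*=\nu S_n+B_n^*$ has domain $D(S_n)$, and
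\[
B_n^*v=\PP(-inU_\nu v+U_\nu'v_1e_2).
\]
Let $v\in D(S_n)$ and $g=(\mu+\A_n^*)v$. We pass to the variable $Y=y/\sqrt\nu$, which leaves the ratio of the norms of $v$ and $g$ unchanged. With $\alpha=n\sqrt\nu$, we can write
\[
v=(\psi',-i\alpha\psi),\quad\psi\in H^2_0,\qquad g=(\theta',-i\alpha\theta),\quad\theta\in H^1_0.
\]
Up to a pressure gradient, the equation is
\[
(\mu-\Delta_\alpha-inU)v+\nu^{-\frac12}U'v_1e_2=g.
\]
Applying the curl $f\mapsto f_1'-i\alpha f_2$, we find
\[
(\mu-\Delta_\alpha)\Delta_\alpha\psi-in\big(U\Delta_\alpha\psi+2U'\psi'\big)=\Delta_\alpha\theta.
\]
This is \eqref{OS}, because $U\Delta_\alpha\psi+2U'\psi'=\Delta_\alpha(U\psi)+W\psi$.

Now take the real part of the inner product of the equation with $v$. Since $\nu^{-1/2}|v_2|=n|\psi|$, this gives
\[
\sigma\|v\|^2\le\|g\|\|v\|+n\|U'\psi\|\|v\|.
\]
By \eqref{W} and Proposition \ref{adj}, $\|U'\psi\|\le M^{1/2}\|W^{1/2}\psi\|\le C\sigma^{-1}\|g\|$. Hence
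\begin{equation}\label{apriori}
\|v\|\le\frac C\sigma\Big(1+\frac n\sigma\Big)\|(\mu+\A_n^*)v\|.
\end{equation}
The constant in \eqref{apriori} is bounded on the half-plane $\Re\mu\ge\sigma_0n^{2/3}$. By the Neumann series, invertibility of $\mu+\A_n^*$ therefore spreads from any point of this half-plane to a disc of fixed radius around it. It holds for large real $\mu$, hence on the whole half-plane. Taking adjoints proves the theorem.
\end{proof}

\subsection{The adjoint Orr-Sommerfeld equation}

\begin{proof}[Proof of Proposition \ref{adj}]
Put $N=\|W^{1/2}\psi\|$ and $\kappa=\sqrt\sigma$. We take $\sigma_0\ge\max\{1,M^2\}$, so that
\begin{equation}\label{small}
\kappa\ge\max\{1,M\},\qquad n\kappa^{-3}\le\sigma_0^{-3/2}.
\end{equation}
The constants below are independent of $\sigma_0$.

\smallskip
\noindent{\bf Step 1.} Splitting the equation.

Let $h\in H^2\cap H^1_0$ solve $\Delta_\alpha h=inW\psi$. The Dirichlet Green function of $-\Delta_\alpha$ is $\frac1{2\alpha}\big(e^{-\alpha|Y-Z|}-e^{-\alpha(Y+Z)}\big)$, and it lies between $0$ and $Y$. As $W$ is integrable,
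\begin{equation}\label{h1}
|h(Y)|\le nY\int_0^\infty W|\psi|\le CnNY.
\end{equation}
Moreover $in\int W\psi\bar h=-\|h'\|^2-\alpha^2\|h\|^2$ is real, so
\begin{equation}\label{h2}
\Re\int_0^\infty Wh\bar\psi=0.
\end{equation}
The bracket in \eqref{OS} differs from $h$ by an $L^2$ function in the kernel of $\Delta_\alpha$. Thus, for some $b\in\mathbb C$,
\begin{equation}\label{psi}
-\psi''+(\mu+\alpha^2-inU)\psi=\chi:=\theta+h+be^{-\alpha Y},\qquad\psi(0)=\psi'(0)=0.
\end{equation}

\smallskip
\noindent{\bf Step 2.} A weighted inequality.

Let $w\ge0$ be bounded and Lipschitz, with $|w'|\le\kappa w$. Multiplying \eqref{psi} by $w\bar\psi$ gives
\[
\Re\int w\chi\bar\psi=\int w|\psi'|^2+\Re\int w'\psi'\bar\psi+(\sigma+\alpha^2)\int w|\psi|^2.
\]
Since $|w'\psi'\bar\psi|\le w|\psi'|^2+\frac\sigma4w|\psi|^2$, it follows that
\begin{equation}\label{weighted}
\frac34\sigma\int w|\psi|^2\le\Re\int w\chi\bar\psi.
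\end{equation}
By \eqref{W} and \eqref{small} we may choose $w=W$. Then $h$ drops out by \eqref{h2}. Also $\|W^{1/2}\theta\|\le C\|\theta'\|$ by Hardy's inequality, and $\|W^{1/2}e^{-\alpha Y}\|\le C$. We obtain
\begin{equation}\label{interior}
\sigma N\le C\big(\|\theta'\|+|b|\big).
\end{equation}

\smallskip
\noindent{\bf Step 3.} The boundary value $b$.

Let $E=\kappa^{-1/2}\|\theta'\|+n\kappa^{-1}N$. From $|\theta(Y)|\le Y^{1/2}\|\theta'\|$ and \eqref{h1},
\begin{equation}\label{point}
|\theta(Y)+h(Y)|\le CE(1+\kappa Y).
\end{equation}
We use \eqref{weighted} again, now with $w=e^{-\kappa Y}$. Together with \eqref{point}, it yields
\begin{equation}\label{local}
\|e^{-\kappa Y/2}\psi\|\le\frac4{3\sigma}\|e^{-\kappa Y/2}\chi\|\le C\kappa^{-\frac52}\big(|b|+E\big).
\end{equation}

Define $k$ by $k^2=\mu+\alpha^2$ and $\rho:=\Re k>0$. Then $\rho^2-(\Im k)^2=\kappa^2+\alpha^2$, so
\[
\rho\ge\max\{\kappa,\alpha,|\Im k|\},\qquad|k+\alpha|\le3\rho.
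\]
The two boundary conditions on $\psi$ give $\int_0^\infty(-\psi''+k^2\psi)e^{-kY}dY=0$. Hence integrating \eqref{psi} against $e^{-kY}$ leaves
\[
\frac b{k+\alpha}=-\int_0^\infty\big(\theta+h+inU\psi\big)e^{-kY}dY.
\]
Using \eqref{point}, $|U|\le CY$, $\rho\ge\kappa$ and then \eqref{local}, we get
\begin{align*}
|b|&\le CE\rho\int_0^\infty(1+\kappa Y)e^{-\rho Y}dY+Cn\rho\,\|Ye^{-\rho Y/2}\|\,\|e^{-\rho Y/2}\psi\|\\
&\le CE+Cn\kappa^{-\frac12}\|e^{-\kappa Y/2}\psi\|\\
&\le CE+Cn\kappa^{-3}\big(|b|+E\big).
\end{align*}
By \eqref{small}, this implies $|b|\le CE$ when $\sigma_0$ is large.

\smallskip
\noindent{\bf Step 4.} Conclusion.

Inserting $|b|\le CE$ into \eqref{interior}, we arrive at
\[
\sigma N\le C\|\theta'\|+Cn\kappa^{-3}\,\sigma N.
\]
For large $\sigma_0$, the last term is absorbed, again by \eqref{small}.
\end{proof}

\section{Space-time estimates of the linearized equation}

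From now on $0<\nu\le1$, and constants may also depend on $\gamma,d,K,K'$. With $\sigma_0$ from Theorem \ref{res}, set
\[
\delta=\frac{K-K'}3,\qquad T=\min\Big\{1,\frac\delta{\sigma_0}\Big\},\qquad m_n(t)=e^{(K-\delta-\sigma_0t)\an^\gamma}.
\]
On $[0,T]$ the radius $K-\delta-\sigma_0t$ stays in $[K'+\delta,K-\delta]$, and $\an^\gamma$ is subadditive. Consequently
\begin{gather}
m_{j+l}\le m_jm_l,\qquad \an+(1+|n|^d)e^{K'|n|^\gamma}\le Cm_n,\label{m1}\\
\sum_n\an^2m_n(0)\|a_n\|_{H^1}\le C\|a\|_{X^{(1)}_{d,\gamma,K}}.\label{m2}
\end{gather}
Writing $L^p_T$ for $L^p(0,T;L^2(\R_+))$, we define
\[
\mathcal E_n(v)=\|m_nv\|_{L^\infty_T}+\nu^{\frac12}\|m_n\na v\|_{L^2_T},\qquad\mathcal F_n(f)=\|m_nf\|_{L^2_T}.
\]
For $f\in L^2_T$, let $\mathcal L_nf\in C([0,T];H_n)\cap L^2(0,T;H^1_0)$ be the solution $v$ of
\[
\pa_tv+\A_nv=\PP f,\qquad v(0)=0.
\]

\begin{proposition}\label{lin}
For all $n\in\Z$ and $f\in L^2_T$,
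\[
\an^{\frac12}\mathcal E_n(\mathcal L_nf)\le C\min\{\an,\nu^{-\beta_*}\}\,\mathcal F_n(f).
\]
\end{proposition}

\begin{proof}
Let $v=\mathcal L_nf$, $F=\mathcal F_n(f)$ and $\sigma=\sigma_0\an^\gamma$. The functions $q=m_nv$ and $g=m_n\PP f$ satisfy
\begin{equation}\label{q}
\pa_tq+(\sigma+\A_n)q=g,\qquad q(0)=0,\qquad\|g\|_{L^2_T}\le F.
\end{equation}
By \eqref{B}, we have the energy inequality
\begin{equation}\label{energy}
\frac12\|q(t)\|^2+\int_0^t\big(\nu\|\na q\|^2+\sigma\|q\|^2\big)ds\le\int_0^t\big(L_n\|q\|^2+\|g\|\|q\|\big)ds.
\end{equation}

\smallskip
\noindent{\bf Case 1.} $\sigma\le2L_n$. Then $n\ne0$, $\sigma\le C|n|$ and $\an^\gamma\le C\nu^{-1/2}$.

Extend $g$ by zero for $t>T$, and solve \eqref{q} on $\R_+$. By \eqref{energy}, $q$ grows at most exponentially. For large $\Re\zeta$, the Laplace transforms satisfy
\[
\hat q(\zeta)=(\zeta+\sigma+\A_n)^{-1}\hat g(\zeta).
\]
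Since $\sigma\ge\sigma_0|n|^{2/3}$, Theorem \ref{res} shows that this resolvent is holomorphic in $\Re\zeta>0$ and bounded there by $C|n|\sigma^{-2}$.

The Paley-Wiener theorem \cite[Section 1.8]{ABHN} states that, for a Hilbert space $H$, the Laplace transform is a constant multiple of an isometry from $L^2(\R_+;H)$ onto the $H$-valued Hardy space $H^2$ of the right half-plane. With the uniqueness of Laplace transforms, it gives
\[
\|q\|_{L^2_T}\le C|n|\sigma^{-2}F.
\]
We insert this into \eqref{energy} and use $L_n\le C|n|$ and $\sigma\le C|n|$. The result is $\mathcal E_n(v)^2\le C|n|^3\sigma^{-4}F^2$. Hence
\[
\an^{\frac12}\mathcal E_n(v)\le C\an^{2(1-\gamma)}F.
\]
Finally, $\an^{2(1-\gamma)}\le\an$, and $\an^{2(1-\gamma)}\le C\nu^{-\beta_*}$ because $\an^\gamma\le C\nu^{-1/2}$.

\smallskip
\noindent{\bf Case 2.} $\sigma>2L_n$. The term $L_n\|q\|^2$ in \eqref{energy} is absorbed. Since $\|\na q\|\ge|n|\|q\|$, Young's inequality gives
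\[
\mathcal E_n(v)\le2(\sigma+\nu n^2)^{-\frac12}F.
\]
Considering $\nu\an\le1$ and $\nu\an>1$ separately, we see that
\[
3(\sigma+\nu n^2)\ge\an^\gamma+\nu\an^2\ge\nu^{1-\gamma}\an.
\]
As also $\sigma\ge1$, we get $\an^{1/2}\mathcal E_n(v)\le C\min\{\an^{1/2},\nu^{-(1-\gamma)/2}\}F$. This is stronger than the claim.
\end{proof}

\section{Nonlinear stability in Gevrey class}

Let $\mathcal Z$ be the Banach space of real fields $u\in C([0,T];L^2_\sigma(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$ with
\[
\|u\|_{\mathcal Z}=\sum_n\an^{\frac12}\mathcal E_n(u_n)<\infty.
\]
We write $\mathcal L$, $B$, $S$ for the operators acting as $\mathcal L_n$, $B_n$, $S_n$ on each mode. They preserve real fields. The following product estimate is of the same kind as in \cite[Section 5]{CWZ}.

\begin{lemma}\label{bil}
For $u,v\in\mathcal Z$, we have $\sum_n\mathcal F_n\big((u\cdot\na v)_n\big)\le C\nu^{-\frac12}\|u\|_{\mathcal Z}\|v\|_{\mathcal Z}$.
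\end{lemma}

\begin{proof}
We have $(u\cdot\na v)_n=\sum_{j+l=n}(il\,u_{1,j}v_l+u_{2,j}\pa_yv_l)$. By \eqref{elem} and $\pa_yu_{2,j}=-iju_{1,j}$,
\begin{align*}
\|l\,u_{1,j}v_l\|&\le C\|u_j\|^{\frac12}\|\na u_j\|^{\frac12}\,|l|^{\frac12}\|v_l\|^{\frac12}\|\na v_l\|^{\frac12},\\
\|u_{2,j}\pa_yv_l\|&\le C|j|^{\frac12}\|u_j\|\|\na v_l\|.
\end{align*}
Both are at most $C\langle j\rangle^{1/2}\langle l\rangle^{1/2}\big(\|u_j\|\|\na v_l\|+\|\na u_j\|\|v_l\|\big)$. Multiply by $m_n\le m_jm_l$ and take the $L^2$ norm in time. This gives the bound
\[
C\nu^{-\frac12}\langle j\rangle^{\frac12}\mathcal E_j(u_j)\,\langle l\rangle^{\frac12}\mathcal E_l(v_l),
\]
which we sum over $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=\|a\|_{X^{(1)}_{d,\gamma,K}}$, and let $z(t)=e^{-\nu tS}a$ be the Stokes flow.

\smallskip
\noindent{\bf Step 1.} Existence and uniqueness.

A field $u\in\mathcal Z$ solves \eqref{NSP} if
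\begin{equation}\label{fix}
u=z-\mathcal L(Bz)-\mathcal L(u\cdot\na u).
\end{equation}
By \eqref{S1} and \eqref{B},
\[
\mathcal E_n(z_n)\le Cm_n(0)\|a_n\|,\qquad\mathcal F_n(B_nz_n)\le C|n|m_n(0)\|a_n\|.
\]
Proposition \ref{lin} with the factor $\an$, followed by \eqref{m2}, gives
\[
\|z-\mathcal L(Bz)\|_{\mathcal Z}\le C_1\eta.
\]
The same proposition with the factor $\nu^{-\beta_*}$, followed by Lemma \ref{bil}, gives
\[
\|\mathcal L(u\cdot\na v)\|_{\mathcal Z}\le C_2\nu^{-\frac12-\beta_*}\|u\|_{\mathcal Z}\|v\|_{\mathcal Z}.
\]
Take $\epsilon=(8C_1C_2)^{-1}$. Then the right side of \eqref{fix} is a contraction on the ball of radius $2C_1\eta$ in $\mathcal Z$. We obtain a solution with $\|u\|_{\mathcal Z}\le2C_1\eta$. By \eqref{m1},
\[
\sup_{0\le t\le T}\|u(t)\|_{X_{d,\gamma,K'}}\le C\eta.
\]

Uniqueness in the energy class is classical \cite[Chapter III]{Tem}. Indeed, if $r$ is the difference of $u$ and another solution, then
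\[
\frac12\frac d{dt}\|r\|_{L^2}^2+\nu\|\na r\|_{L^2}^2\le C\nu^{-\frac12}\|r\|_{L^2}^2+\|\na u\|_{L^2}\|r\|_{L^4}^2.
\]
Ladyzhenskaya's inequality $\|r\|_{L^4}^2\le C\|r\|_{L^2}\|r\|_{H^1}$ and Gronwall's lemma give $r=0$.

\smallskip
\noindent{\bf Step 2.} The $L^\infty$ and gradient bounds.

The difference $v=u-z$ solves the Stokes problem
\[
\pa_tv+\nu Sv=f:=-Bu-\PP(u\cdot\na u),\qquad v(0)=0.
\]
By \eqref{B}, \eqref{m1}, Lemma \ref{bil} and $\nu^{-1/2}\eta\le\epsilon$,
\[
\sum_n\|f_n\|_{L^2_T}\le C\|u\|_{\mathcal Z}+C\nu^{-\frac12}\|u\|_{\mathcal Z}^2\le C\eta.
\]
We apply \eqref{S1} and \eqref{S2} to $z_n$, and \eqref{S3} to $v_n$. For $0<t\le T$, this yields
\begin{align*}
\nu^{\frac14}\|u(t)\|_{L^\infty(\Omega)}+(\nu t)^{\frac12}\|\na u(t)\|_{L^2(\Omega)}
&\le C\sum_n\big(\an^2\|a_n\|_{H^1}+\|f_n\|_{L^2_T}\big)\\
&\le C\eta,
\end{align*}
where we used \eqref{m2} in the last step. The theorem follows.
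\end{proof}

\appendix

\section{Estimates of the Stokes semigroup}

\begin{lemma}
Let $n\in\Z$ and $0<\nu,t\le1$. If $a\in H_n\cap H^1$ and $z(t)=e^{-\nu tS_n}a$, then
\begin{gather}
\|z(t)\|+\nu^{\frac12}\|\na z\|_{L^2(0,t;L^2)}+(\nu t)^{\frac12}\|\na z(t)\|\le3\|a\|,\label{S1}\\
\|z(t)\|_{L^\infty}\le C\an^2\|a\|_{H^1}.\label{S2}
\end{gather}
If $\pa_tv+\nu S_nv=f\in L^2(0,t;H_n)$ and $v(0)=0$, then
\begin{equation}\label{S3}
\nu^{\frac12}\|\na v(t)\|+\nu^{\frac14}\|v(t)\|_{L^\infty}\le C\|f\|_{L^2(0,t;L^2)}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{S1} follows from the spectral theorem and $\|S_n^{1/2}\cdot\|=\|\na\cdot\|$.

For \eqref{S3}, testing with $\pa_tv$ gives
\[
\int_0^t\|\pa_sv\|^2ds+\nu\|\na v(t)\|^2\le\int_0^t\|f\|^2ds.
\]
As $v(0)=0$ and $t\le1$, this also controls $\|v(t)\|$. We conclude by \eqref{elem}.

For \eqref{S2}, we must allow $a_1(0)\ne0$. Put $\ell=(\nu t)^{1/2}\le1$ and $\Lambda=\an^2\|a\|_{H^1}$, and define
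\[
a^\sharp=a_1(0)\,(\pa_y,-in)\big(ye^{-y/\ell}\big)\in H_n,\qquad a^\flat=a-a^\sharp\in H_n\cap H^1_0.
\]
Since $|a_1(0)|\le C\|a\|_{H^1}$, direct computation gives
\[
\|a^\sharp\|\le C\Lambda\ell^{\frac12},\qquad\|\na a^\sharp\|+\|\na a^\flat\|\le C\Lambda\ell^{-\frac12}.
\]
Now write
\[
z(t)-a=(e^{-\ell^2S_n}-1)a^\flat+e^{-\ell^2S_n}a^\sharp-a^\sharp.
\]
By the spectral theorem and $1-e^{-s}\le\min\{1,s^{1/2}\}$,
\begin{align*}
\|z(t)-a\|&\le\ell\|\na a^\flat\|+2\|a^\sharp\|\le C\Lambda\ell^{\frac12},\\
\|\na(z(t)-a)\|&\le\|\na a^\flat\|+\ell^{-1}\|a^\sharp\|+\|\na a^\sharp\|\le C\Lambda\ell^{-\frac12}.
\end{align*}
By \eqref{elem}, both $\|z(t)-a\|_{L^\infty}$ and $\|a\|_{L^\infty}$ are at most $C\Lambda$. This proves \eqref{S2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, {\it Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, Basel, 2011.

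\bibitem{BG} D. Bian and E. Grenier, {\it Long waves instabilities}, arXiv:2205.12001.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, {\it Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, {\it On the $L^\infty$ stability of Prandtl expansions in the Gevrey class}, Sci. China Math. 65 (2022), 2521--2562. Statements are quoted from arXiv:2004.09755.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, {\it Gevrey stability of Prandtl expansions for 2-dimensional Navier-Stokes flows}, Duke Math. J. 167 (2018), 2531--2631.

\bibitem{GMM1} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, {\it Optimal Prandtl expansion around a concave boundary layer}, Anal. PDE 17 (2024); arXiv:2005.05022.

\bibitem{GMV} D. G\'erard-Varet, N. Masmoudi and V. Vicol, {\it Well-posedness of the hydrostatic Navier-Stokes equations}, Anal. PDE 13 (2020); arXiv:1804.04489.

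\bibitem{Gre} E. Grenier, {\it On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, {\it Spectral instability of characteristic boundary layer flows}, Duke Math. J. 165 (2016), 3085--3146.

\bibitem{GN} E. Grenier and T. Nguyen, {\it $L^\infty$ instability of Prandtl layers}, Ann. PDE 5 (2019), Paper No. 18.

\bibitem{Mae} Y. Maekawa, {\it On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane}, Comm. Pure Appl. Math. 67 (2014), 1045--1128.

\bibitem{QR} L. Quarisa and J. L. Rodrigo, {\it The adjoint Rayleigh and Orr-Sommerfeld equations: Green function and eigenmodes}, arXiv:2304.08696.

\bibitem{Ray} Lord Rayleigh, {\it On the stability, or instability, of certain fluid motions}, Proc. London Math. Soc. 11 (1880), 57--70.

\bibitem{SC} M. Sammartino and R. E. Caflisch, {\it Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space. II. Construction of the Navier-Stokes solution}, Comm. Math. Phys. 192 (1998), 463--491.

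\bibitem{Tem} R. Temam, {\it Navier-Stokes equations. Theory and numerical analysis}, North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
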